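# The exact convergence order of Lie and Strang splitting for the cubic Schrödinger equation on $\mathbb R^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the cubic nonlinear Schrödinger equation with $H^s$ data, the order $s/2$ in $L^2$ has been regarded as a barrier for classical splitting methods. We show that on $\mathbb R^d$, $d\le3$, the barrier is not there, and we determine the true order for every $s\ge1$. The unmodified Lie splitting has order $1$, and the unmodified Strang splitting has order $\min\{2,(s+1)/2\}$. For $d=3$ and $s=1$ there is an additional factor $|\log\tau|$. All these rates, including the logarithm, are sharp. In particular, the regularity threshold for second-order convergence is $H^3$, not $H^4$. For the defocusing equation on $\mathbb R^3$ the error bounds hold uniformly for all time.

## 1. Introduction

Let $d\in\{1,2,3\}$ and $\mu=\pm1$. We consider
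$$i\partial_tu+\Delta u=\mu|u|^2u,\qquad u(0)=u_0\in H^s(\mathbb R^d).\tag{1.1}$$
Write $S(t)=e^{it\Delta}$, $\Phi_\tau(z)=e^{-i\mu\tau|z|^2}z$ and $t_n=n\tau$. For $\theta\in[0,1]$ define
$$u^{n+1}=S((1-\theta)\tau)\,\Phi_\tau\big(S(\theta\tau)u^n\big),\qquad u^0=u_0.\tag{1.2}$$
The choices $\theta=0,1$ give the two Lie splittings, and $\theta=\frac12$ gives Strang splitting. The other Strang ordering, $\Phi_{\tau/2}S(\tau)\Phi_{\tau/2}$, is treated in Section 7.

### Previous results

All orders below refer to the $L^2$ error.

- Lubich [15] proved that Strang splitting has order $2$ for $H^4$ data. Eilinghoff, Schnaubelt and Schratz [9] proved order $s/2$ for $2<s<4$, and order $1$ for Lie splitting with $H^2$ data. The requirements $H^2$ and $H^4$ are still the ones quoted in the current literature [3].
- For rougher data, a frequency filter is inserted into the scheme, following Ignat [12]. Choi and Koh [7] proved order $1/2$ for filtered Lie splitting with $H^1$ data. Choi, Kim and Koh [6] treat $L^2$ data with a filter in the mass-subcritical range. They note that convergence of the unfiltered scheme for rough data is open.
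- Ostermann, Rousset and Schratz [16] call $\tau^{1/2}$ the "natural order barrier" for $H^1$ data and argue from the local error that classical schemes cannot overcome it. They design a filtered Fourier integrator which, for $H^1(\mathbb R^d)$ data, has order $5/6$, $3/4$ and (up to a logarithm) $2/3$ for $d=1,2,3$. To my knowledge these are the best published rates for $H^1(\mathbb R^d)$ data. On the one-dimensional torus, specially designed schemes reach or almost reach order one [3, 18].
- Carles and Su [4] proved estimates that are uniform in time, for filtered Lie splitting and data in a weighted space. Bal [1] proved such estimates for linear equations with smooth decaying potentials.

### Results

For $s\ge1$ put
$$\delta=\big|\theta-\tfrac12\big|\,\tau+\Lambda\,\tau^{\min\{2,(s+1)/2\}},\qquad 
\Lambda=\begin{cases}|\log\tau|,&(d,s)=(3,1),\\ 1,&\text{otherwise.}\end{cases}$$
Let $\mathcal U(T,R)$ be the set of solutions $u\in C([0,T];H^s)$ of (1.1) with $\sup_t\|u(t)\|_{H^s}\le R$.

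**Theorem 1.** Let $s\ge1$, $\theta\in[0,1]$ and $T,R>0$. There are $c,C,\tau_0>0$ such that the following holds for all $0<\tau\le\tau_0$, with $m=\lfloor T/\tau\rfloor$.

(a) Every $u\in\mathcal U(T,R)$ satisfies $\max_{n\le m}\|u^n-u(t_n)\|_{L^2}\le C\delta$.

(b) Some $u\in\mathcal U(T,R)$ satisfies $\|u^m-u(t_m)\|_{L^2}\ge c\delta$.

**Theorem 2.** Let $d=3$, $\mu=1$, $s\ge1$ and $u_0\in H^s$. There are $C,\tau_0>0$, depending only on $s$ and $\|u_0\|_{H^s}$, such that
$$\sup_{n\ge0}\|u^n-u(t_n)\|_{L^2}\le C\delta\qquad(0<\tau\le\tau_0).$$

The table compares the orders.

| Data | Previously known | Exact order |
|---|---|---|
| $H^s$, $3\le s<4$ | $s/2$ (Strang) | $2$ (Strang) |
| $H^s$, $2<s<3$ | $s/2$ (Strang) | $(s+1)/2$ (Strang) |
| $H^1$ | $1/2$ (filtered Lie); $5/6,\ 3/4,\ 2/3$ (integrator of [16]) | $1$ (Lie and Strang), with a logarithm if $d=3$ |

Sharpness is meant in the worst-case sense: the solution in Theorem 1(b) may depend on $\tau$. We do not treat $s<1$ or spatial discretization. The improvement is a property of the whole space, and Section 7 shows that it fails on the torus.

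### Method

The starting point is Ruff's analysis of Strang splitting for the three-dimensional wave equation [17]. His observation is that the Duhamel term gains a derivative, and that this gain can be turned into convergence order. To do so, one cuts off frequencies only inside the nonlinearity, never in the data. One then estimates the *sum* of the local errors, as a single quadrature error, by dual space-time estimates in continuous time.

The Schrödinger propagator contains no smoothing factor, and [17] presents the benefit as specific to the wave equation. On $\mathbb R^d$, however, a wave of frequency $N$ crosses a slow wave in time $1/N$. The bilinear Strichartz estimate turns this into the required gain of one derivative. We show that the gain survives sampling in time, up to a factor $\tau^{1/2}$ (Section 3), and then carry out Ruff's strategy (Section 4).

The cut-off appears only in the proof. The scheme needs no filter because the discrete Duhamel sum is strictly retarded, so it never meets the singularity of the dispersive estimate (Section 5).

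## 2. Preliminaries

In Sections 2–5 we assume $1\le s\le3$. The upper bounds for $s>3$ follow from those for $s=3$. The step $\tau$ is always small. Implicit constants may depend on $s$ and $T$. **For $d=3$, the constants from Lemma 2.2 through Section 5 are independent of $T\ge1$.**

Put
$$f(z)=-i\mu|z|^2z,\qquad f'(v)z=-i\mu(2|v|^2z+v^2\bar z),\qquad D=\partial_t-i\Delta,$$
so that (1.1) reads $Du=f(u)$. We write $\|\cdot\|_r$ for the norm of $L^r(\mathbb R^d)$.

The letters $L,M,N$ denote dyadic numbers $\ge1$. The smooth multiplier $P_{\le N}$ has symbol $1$ on $|\xi|\le N$ and $0$ on $|\xi|\ge2N$. Set $P_1=P_{\le1}$ and $P_N=P_{\le N}-P_{\le N/2}$ for $N\ge2$. A function *has frequency $N$* if its spatial Fourier support lies in $\{N/2\le|\xi|\le2N\}$, or in $\{|\xi|\le2\}$ when $N=1$. Throughout, $K$ is the dyadic number with
$$\tfrac12\tau^{-1/2}<K\le\tau^{-1/2}.$$

### The exact solution

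For continuous functions $z:[0,T]\to H^a$ define
$$\|z\|_{X^a}=\|z(0)\|_{H^a}+\|Dz\|_{L^1([0,T];H^a)},\qquad \|z\|_Z=\|z\|_{X^s}+\|\partial_tz\|_{X^{s-2}}.$$
Minkowski's inequality gives $\sum_NN^{2a}\|P_Nz\|_{X^0}^2\lesssim\|z\|_{X^a}^2$. It also transfers the space-time estimates below from free waves to $X^0$, by the formula
$$z(t)=S(t)z(0)+\int_0^T\mathbf 1_{t\ge t'}\,S(t-t')Dz(t')\,dt'.\tag{2.1}$$

**Lemma 2.1.**

(a) If $u\in\mathcal U(T,R)$, then $\|u\|_Z\le C(T,R)$.

(b) If $d=3$ and $\mu=1$, then $\|u\|_Z\le C(\|u_0\|_{H^s})$ for every $T$.

(c) If $\|u_0\|_{H^s}\le\varepsilon\le\varepsilon_0(T)$, the solution exists on $[0,T]$ and satisfies $\|u\|_Z\lesssim\varepsilon$ and $\|u-S(\cdot)u_0\|_Z\lesssim\varepsilon^3$.

*Proof.* The standard $H^1$ theory [5, Ch. 4], with the Strichartz estimates including the endpoint [13], gives $\|u\|_{L^2W^{1,6}}\le C(T,R)$. In case (b), the solution is global, and the scattering theory of Ginibre and Velo gives
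$$\|u\|_{L^\infty(\mathbb R;H^1)}+\|u\|_{L^2(\mathbb R;W^{1,6})}\le C(\|u_0\|_{H^1});$$
see [10], [8] and [19, §3.6]. We use $W^{1,6}\subset L^\infty$ and
$$\|f(u)\|_{H^s}\lesssim\|u\|_\infty^2\|u\|_{H^s},\qquad \|f(u)\|_{H^{s-2}}\lesssim\|u\|_{H^s}^3,\qquad \|f'(u)z\|_{H^{s-2}}\lesssim\|u\|_{W^{1,6}}^2\|z\|_{H^{s-2}}.$$
The first is the tame product estimate. The second follows from $H^1\subset L^6$ if $s\le2$ and from the algebra property if $s>2$. For the third, multiplication by $u$ is bounded on $H^1$ because $\|z\nabla u\|_2\le\|z\|_3\|\nabla u\|_6$. By duality and interpolation it is bounded on $H^a$ for $|a|\le1$.

The first estimate and Gronwall's lemma bound $\|u\|_{X^s}$. The second bounds $\partial_tu=i\Delta u+f(u)$ in $L^\infty H^{s-2}$. The third bounds $D\partial_tu=f'(u)\partial_tu$ in $L^1H^{s-2}$. The chain rule here is justified by applying it to $P_{\le N}u$ and passing to the limit. This proves (a) and (b).

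Since $X^1\subset L^2W^{1,6}$, part (c) follows from a contraction argument in $X^s$ and the same three estimates. ∎

### Discrete linear estimates

A *grid* is a set $\Gamma=(\alpha+\tau\mathbb Z)\cap[0,T]$. For sequences or functions on a grid put
$$\|z\|_{\ell^pL^r}=\Big(\tau\sum_{t\in\Gamma}\|z(t)\|_r^p\Big)^{1/p},\qquad \|z\|_Y=\|z\|_{\ell^{8/5}L^{4/3}}+\tau^{1/2}\|z\|_{\ell^2L^2}.$$
Our estimates are uniform in the shift $\alpha$. Averaging over $\alpha\in[0,\tau)$ therefore gives the same estimates with $\int_0^T$ in place of $\tau\sum_\Gamma$.

For a finite sequence in $L^2$ define
$$\|w\|_{\rm var}=\|w_0\|_2+\sup_{n_0<n_1<\cdots}\Big(\sum_j\|w_{n_{j+1}}-w_{n_j}\|_2^2\Big)^{1/2}.$$

**Lemma 2.2.** Let $\sigma_0<\sigma_1<\cdots$ be consecutive points of a grid.

(a) With no restriction on frequencies,
$$\Big\|\tau\sum_{k<n}S(\sigma_n-\sigma_k)\rho_k\Big\|_{\ell^{8/3}L^4}\lesssim\|\rho\|_{\ell^{8/5}L^{4/3}},\qquad \Big\|\tau\sum_kS(-\sigma_k)\rho_k\Big\|_2\lesssim\|\rho\|_Y.$$

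(b) Let $(p,r)\in\{(\frac83,4),(\frac{16}5,\frac{24}7),(4,3)\}$. If $z$ has Fourier support in $|\xi|\le16N$, then
$$\|z\|_{\ell^pL^r}\lesssim(1+N/K)^{2/p}\|z\|_{X^0}.$$

(c) If all $w_n$ have Fourier support in $|\xi|\le16N$, then
$$\|S(\sigma_n)w_n\|_{\ell^{8/3}L^4}\lesssim(1+N/K)^{3/4}\|w\|_{\rm var}.$$

Part (b) is the discrete Strichartz estimate of [12, 16]. Part (c) is the embedding $V^2\subset U^p$ of Koch and Tataru, see [11]. We include the short proofs.

*Proof.* Each pair satisfies $2/p=3(1/2-1/r)$. Hence $\|S(t)\|_{L^{r'}\to L^r}\lesssim|t|^{-2/p}$ for $0<|t|\le T+1$. The discrete Hardy–Littlewood–Sobolev inequality gives, uniformly in $\tau$,
$$\Big\|\tau\sum_k\big((1+|n-k|)\tau\big)^{-2/p}x_k\Big\|_{\ell^p}\lesssim\|x\|_{\ell^{p'}}.\tag{2.2}$$

(a) The first estimate follows from these two facts, since $k\ne n$. For the second, expand the square of the norm. The diagonal contributes $\tau\|\rho\|_{\ell^2L^2}^2$. The remaining terms are bounded by the first estimate and Hölder's inequality.

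(b) By Bernstein's inequality, $\|P_{\le16N}^2\|_{L^{r'}\to L^r}\lesssim N^{4/p}$. So for all $n,k$,
$$\|S(\sigma_n-\sigma_k)P_{\le16N}^2\|_{L^{r'}\to L^r}\lesssim(1+N/K)^{4/p}\big((1+|n-k|)\tau\big)^{-2/p}.$$
Now use (2.2), the $TT^*$ argument and (2.1).

(c) Let $\|w\|_{\rm var}=1$ and $j\ge0$. Cut the indices into blocks, starting a new block whenever $w_n$ differs by more than $2^{-j}$ from its value at the start of the current block. There are at most $4^j+1$ blocks. Let $w^{(j)}$ equal the starting value on each block, and let $w^{(-1)}=0$.

Then $w=\sum_{j\ge0}(w^{(j)}-w^{(j-1)})$. The $j$th term is constant on $O(4^j)$ blocks, with values of norm $O(2^{-j})$. By (b), it contributes at most $C(1+N/K)^{3/4}4^{3j/8}2^{-j}$, which is summable in $j$. ∎

## 3. The gain of a derivative on a time grid

A *step wave* is a function $\psi(t)=\sum_j\mathbf 1_{I_j}(t)S(t)\psi_j$, where the $I_j$ are finitely many disjoint intervals. With this representation fixed, put $\|\psi\|_*=(\sum_j\|\psi_j\|_2^2)^{1/2}$. Step waves are the test functions for the variation norm.

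Let $\gamma=\frac12$ if $d\le2$, and $\gamma=1$ if $d=3$.

**Lemma 3.1.** Let $y$ and $z$ have frequencies $N$ and $M$, where $M\le64\min\{N,K\}$. Then
$$\|yz\|_{\ell^2L^2}\lesssim M^\gamma\min\{N,K\}^{-1/2}\|y\|_{X^0}\|z\|_{X^0}.$$
Either one of the two factors may instead be a step wave, measured in $\|\cdot\|_*$.

*Proof.* First let $y,z$ be free waves of unit $L^2$ norm, and put $E(t)=\|y(t)z(t)\|_2^2$. We claim that
$$\int_IE\,dt\lesssim M^{2\gamma}N^{-1},\tag{3.1}$$
where $I=\mathbb R$ if $d=3$, and $I$ is any unit interval if $d\le2$.

For $M\le N/16$ this follows from Bourgain's bilinear estimate
$$\|yz\|_{L^2(\mathbb R\times\mathbb R^d)}\lesssim M^{(d-1)/2}N^{-1/2};$$
see [2] and [14, §4]. Otherwise $M\approx N$. Then Strichartz and Bernstein bound each factor in $L^4(I\times\mathbb R^d)$, by $C$ if $d\le2$ and by $CN^{1/4}$ if $d=3$. This proves (3.1).

Expand $E=\int y\bar yz\bar z\,dx$ in spatial frequencies. Its time frequencies have the form
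$$|\xi_1|^2-|\xi_2|^2+|\eta_1|^2-|\eta_2|^2,\qquad \xi_1-\xi_2=\eta_2-\eta_1,\quad|\xi_i|\le2N,\quad|\eta_i|\le2M.$$
They are therefore $O(NM)$.

Let $\chi=1$ if $d=3$. If $d\le2$, fix a nonnegative Schwartz function $\chi$ with compact Fourier support and $\chi\ge1$ on $[0,T]$. Then $\chi E$ is integrable and has Fourier support in an interval $[-CNM,CNM]$. Bernstein's inequality in time gives the Plancherel–Pólya bound
$$\tau\sum_{t\in\Gamma}E(t)\le\int_{\mathbb R}\chi E+\tau\int_{\mathbb R}|(\chi E)'|\lesssim(1+\tau NM)\,M^{2\gamma}N^{-1}.$$
Since $\tau M\lesssim K^{-1}$, this proves the lemma for free waves. For a step wave, square and sum over its intervals. For factors in $X^0$, use (2.1). ∎

For a step wave define
$$\omega_N(\psi)=\sum_{L\le8N}(L/N)^\gamma\|P_L\psi\|_*.$$
Young's inequality for sequences gives
$$\sum_N\omega_N(\psi)^2\lesssim\|\psi\|_*^2.\tag{3.2}$$

**Lemma 3.2.** Let $y$ have frequency $N$, and put $N_*=\min\{N,K\}$. For $i=1,2$ let $z^i=\sum_{M\le N_*}z^i_M$, where $z^i_M$ has frequency $M$, and put $A_i^2=\sum_MM^{2s}\|z^i_M\|_{X^0}^2$. Then every step wave $\psi$ satisfies
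$$\tau\sum_{t\in\Gamma}\Big|\int yz^1z^2\psi\,dx\Big|\lesssim\frac{\Lambda}{N_*}\,\|y\|_{X^0}A_1A_2\,\omega_N(\psi).$$
Any of the four factors may be conjugated.

*Proof.* We have $s\ge\gamma$, with equality only if $(d,s)=(3,1)$. So Cauchy–Schwarz gives
$$\sum_{M\le N_*}M^\gamma\|z^i_M\|_{X^0}\lesssim\Lambda^{1/2}A_i.\tag{3.3}$$
Expand the integral into the terms $\int y\,z^1_{M_1}z^2_{M_2}P_L\psi$. They vanish unless $L\le8N$.

Suppose first that $M_1,M_2\le N/16$. Then the term also vanishes unless $L\ge N/8$. Apply Cauchy–Schwarz and Lemma 3.1 to the pairs $(y,z^1_{M_1})$ and $(P_L\psi,z^2_{M_2})$. This gives the bound
$$CN_*^{-1}\|y\|_{X^0}\|P_L\psi\|_*\prod_{i=1,2}M_i^\gamma\|z^i_{M_i}\|_{X^0}.$$
Summing with (3.3) gives the claim for these terms.

Otherwise, by symmetry, $M_1\ge N/8$. There are at most four such $M_1$. Moreover $N_*\approx N$ and $L\le64M_1$, with $M_1\le K$. Use the pairs $(y,z^2_{M_2})$ and $(z^1_{M_1},P_L\psi)$. This gives the bound
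$$CN^{-1}\|y\|_{X^0}\,M_2^\gamma\|z^2_{M_2}\|_{X^0}\;N^{-s}A_1\,L^\gamma\|P_L\psi\|_*.$$
Since $N^{-s}L^\gamma\le(L/N)^\gamma$, summing over $M_2$ and $L$ completes the proof. ∎

## 4. The quadrature error

In this section $u$ is any element of $Z$, not necessarily a solution. Put
$$v=P_{\le K}u,\qquad h=u-v,\qquad B=\|u\|_Z,\qquad B_h=\|h\|_{X^s}\lesssim B.$$

**Lemma 4.1.** For $8/3\le p\le\infty$,
$$\|v\|_{L^\infty_{t,x}}\lesssim K^{(3-s)/4}B,\qquad\|v\|_{\ell^pL^4}\lesssim B,\qquad\|h\|_{\ell^{8/3}L^4}\lesssim K^{-s}B_h.\tag{4.1}$$
Moreover,
$$\big\||h|^2(|v|+|h|)\big\|_Y\lesssim K^{-2s}BB_h^2\lesssim\delta BB_h^2.\tag{4.2}$$

*Proof.* Bernstein's inequality gives $\|v(t)\|_\infty\lesssim B\sum_{M\le K}M^{3/2-s}$. For $1\le s\le3$ this sum is $O(K^{(3-s)/4})$. The second bound follows from Lemma 2.2(b) for $p=8/3$, from Sobolev embedding for $p=\infty$, and by interpolation in between.

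We have $h=\sum_{N\ge K}P_Nh$. Summing Lemma 2.2(b) over $N$, and using $2/p<1\le s$, gives
$$\|h\|_{\ell^{8/3}L^4}+\|h\|_{\ell^{16/5}L^{24/7}}\lesssim K^{-s}B_h.$$
Next use the Littlewood–Paley inequality $\|h\|_6^2\lesssim\sum_N\|P_Nh\|_6^2$, then Minkowski, Bernstein and Lemma 2.2(b):
$$\|h\|_{\ell^4L^6}^2\lesssim\sum_{N\ge K}N\|P_Nh\|_{\ell^4L^3}^2\lesssim K^{-1}\sum_{N\ge K}N^2\|P_Nh\|_{X^0}^2\lesssim K^{1-2s}B_h^2.$$
By Hölder's inequality, the left side of (4.2) is at most
$$\Big(\|h\|_{\ell^{16/5}L^{24/7}}^2+\tau^{1/2}\|h\|_{\ell^4L^6}^2\Big)\big\||v|+|h|\big\|_{\ell^\infty L^6}.$$
This proves (4.2), because $H^1\subset L^6$ and $2s\ge s+1$. ∎

From now on, $\sigma_k=(k+\theta)\tau$ for $0\le k<m$. These are the times at which the nonlinear steps act. Let
$$g=f(v)+f'(v)h$$
be the part of $f(u)$ with at most one high-frequency factor. Define
$$Q_n[u]=\tau\sum_{k<n}S(t_n-\sigma_k)g(\sigma_k)-\int_0^{t_n}S(t_n-t)g(t)\,dt\qquad(n\le m),$$
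$$W_n=\tau\sum_{k<n}S(\sigma_n-\sigma_k)g(\sigma_k)+\frac\tau2f(v(\sigma_n))-\int_0^{\sigma_n}S(\sigma_n-t)g(t)\,dt\qquad(n<m).$$

**Proposition 4.2.** We have $\ \max_n\|Q_n[u]\|_2+\|W\|_{\ell^{8/3}L^4}\lesssim\delta B^3$.

*Proof.* Note that $\Lambda K^{-1-s}\approx\Lambda\tau^2K^{3-s}\lesssim\delta$.

**Step 1: the term $f'(v)h$.** Write it as $\sum_{N>K}g_N$, where $g_N=f'(v)P_Nu$ has Fourier support in $|\xi|\le6N$. For $\|\psi\|_*\le1$, Lemma 3.2 and its average over grids give
$$\tau\sum_k|\langle g_N(\sigma_k),\psi(\sigma_k)\rangle|+\int_0^T|\langle g_N,\psi\rangle|\,dt\lesssim\Lambda K^{-1}N^{-s}B^3.$$
By duality, the right side bounds the contribution of $g_N$ to $\|Q_n[u]\|_2$. It also bounds the variation norm of the sequence
$$\tau\sum_{k<n}S(-\sigma_k)g_N(\sigma_k)-\int_0^{\sigma_n}S(-t)g_N(t)\,dt.$$
By Lemma 2.2(c), the total contribution of $f'(v)h$ to both norms is at most
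$$C\Lambda K^{-1}B^3\sum_{N>K}(N/K)^{3/4}N^{-s}\lesssim\Lambda K^{-1-s}B^3.$$

**Step 2: two time derivatives of $f(v)$.** Put $G(t)=S(-t)f(v(t))$. This function belongs to $W^{2,1}([0,T];L^2)$ and has Fourier support in $|\xi|\le6K$. We claim that
$$\sum_j\int_{I_j}|\langle G''(t),\psi_j\rangle|\,dt\lesssim\Lambda K^{3-s}B^3\qquad\text{if }\|\psi\|_*\le1.\tag{4.3}$$

We may replace $\psi_j$ by $P_{\le8K}\psi_j$. On $I_j$ we have $\langle G'',\psi_j\rangle=\partial_t^2\langle f(v),\psi\rangle$. Expand by the product rule, using
$$\partial_t\psi=i\Delta\psi,\qquad\partial_t^2v=i\Delta\partial_tv+D\partial_tv.$$
By (4.1), the terms containing $D\partial_tv$ contribute at most
$$C\|D\partial_tv\|_{L^1L^2}\|v\|_{L^\infty_{t,x}}^2\lesssim K^{\max\{2-s,0\}}K^{(3-s)/2}B^3\le K^{3-s}B^3.$$

For the other terms put $u^{(0)}=u$, $u^{(1)}=\partial_tu$ and $u^{(2)}=i\Delta\partial_tu$. By the definition of $Z$, there are numbers $c_N$ with
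$$\|P_Nu^{(a)}\|_{X^0}\le N^{2a-s}c_N\quad(a=0,1,2),\qquad\sum_Nc_N^2\lesssim B^2.$$
Up to constants and conjugations, each remaining term has the form
$$\int\prod_{i=1}^3P_{\le K}u^{(a_i)}\cdot\Delta^{a_4}\psi\,dx,\qquad a_1+a_2+a_3+a_4=2.$$
Decompose the first three factors dyadically. Group the terms according to the largest index $N\le K$ and the first factor that carries it. Take that factor as $y$ in Lemma 3.2. The other two factors then have $A$-norms $O(N^{2a_i}B)$, and $\omega_N(\Delta^{a_4}\psi)\lesssim N^{2a_4}\omega_N(\psi)$. The continuous-time form of Lemma 3.2 and (3.2) bound the total by
$$C\Lambda B^2\sum_{N\le K}N^{3-s}c_N\,\omega_N(\psi)\lesssim\Lambda K^{3-s}B^3.$$
This proves (4.3).

In particular, $\|G'(t)-G'(t')\|_2\lesssim\Lambda K^{3-s}B^3$ for all $t,t'$. The mean of $G'$ is $(G(T)-G(0))/T$, and $\|G(t)\|_2=\|v(t)\|_6^3$. Hence
$$\sup_t\|G(t)\|_2\lesssim B^3,\qquad\sup_t\|G'(t)\|_2\lesssim\Lambda K^{3-s}B^3.\tag{4.4}$$

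**Step 3: the term $f(v)$.** Its contribution to $W_n$ is $S(\sigma_n)w_n$, where
$$w_n=\tau\sum_{k<n}G(\sigma_k)+\frac\tau2G(\sigma_n)-\int_0^{\sigma_n}G.$$
The error formula of the trapezoidal rule gives
$$w_{n+1}-w_n=\frac12\int_{\sigma_n}^{\sigma_{n+1}}(t-\sigma_n)(\sigma_{n+1}-t)\,G''(t)\,dt.$$
For the initial incomplete cell,
$$\|w_0\|_2\le\big|\theta-\tfrac12\big|\tau\sup\|G\|_2+\tau^2\sup\|G'\|_2.$$
So (4.3), (4.4) and duality give $\|w\|_{\rm var}\lesssim\delta B^3$. Lemma 2.2(c) with $N=K$ gives the bound for $W$.

Finally, the contribution of $f(v)$ to $S(-t_n)Q_n[u]$, for $n\ge1$, is
$$w_{n-1}+\Big(\frac\tau2G(\sigma_{n-1})-\int_{\sigma_{n-1}}^{t_n}G\Big).$$
The bracket obeys the same bound as $w_0$. ∎

## 5. Stability without a filter

Put $F_\tau(z)=(\Phi_\tau(z)-z)/\tau$.

**Lemma 5.1.** If $v,z\in\mathbb C$ and $\tau|v|^2\le1$, then
$$\Big|F_\tau\big(v-\tfrac\tau2f(v)+z\big)-f(v)-f'(v)z\Big|\lesssim\tau^2|v|^7+\tau|v|^4|z|+|z|^2\min\{|v|+|z|,\tau^{-1/2}\}.$$

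*Proof.* Rescaling $v$ and $z$ by $\tau^{1/2}$ reduces the claim to $\tau=1$. If $|z|\ge1$, the left side is $O(|z|)$, because $|F_1(a)|\le2|a|$. This suffices.

Let $|z|\le1$, and put $y=v-f(v)/2$. We have
$$F_1(a)=f(a)-\tfrac12|a|^4a+O(|a|^7),\qquad f'(v)f(v)=-|v|^4v.$$
Hence $F_1(y)=f(v)+O(|v|^7)$. Also $F_1'(y)=f'(v)+O(|v|^4)$, and $|F_1''(a)|\lesssim|a|$ for $|a|\le3$. Taylor's formula at $y$ gives the claim. ∎

**Proposition 5.2.** Let $u$ solve (1.1), with $B=\|u\|_Z\le B_0$. For $\tau\le\tau_0(B_0)$,
$$\max_{n\le m}\big\|u^n-u(t_n)-Q_n[u]\big\|_2\le C(B_0)\,\delta\,(B^5+BB_h^2).$$

*Proof.* Constants may now depend on $B_0$. By (4.1), $\tau|v|^2\lesssim\tau^{1/2}B_0^2$, so we may assume $\tau|v|^2\le1$.

**Step 1: the terms with two high frequencies.** Put
$$q=f(u)-g,\qquad\mathcal R(t)=\int_0^tS(t-t')q(t')\,dt'.$$
Since $|q|\lesssim|h|^2(|v|+|h|)$, (4.2) gives $\|q\|_Y\lesssim\delta BB_h^2$ on every grid. We claim that
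$$\sup_t\|\mathcal R(t)\|_2+\|\mathcal R(\sigma_n)\|_{\ell^{8/3}L^4}\lesssim\delta BB_h^2.\tag{5.1}$$
The first bound is Lemma 2.2(a), averaged over grids. For the second, extend $q$ by zero to negative times and write
$$\mathcal R(\sigma_n)=\int_0^\tau\sum_{0\le k\le n}S\big((n-k)\tau+\alpha\big)\,q(\sigma_k-\alpha)\,d\alpha.$$
Since $(n-k)\tau+\alpha\ge(1+n-k)\alpha$, the dispersive estimate and (2.2) give
$$\|\mathcal R(\sigma_n)\|_{\ell^{8/3}L^4}\lesssim\frac1\tau\int_0^\tau\Big(\frac\tau\alpha\Big)^{3/4}\|q(\sigma_k-\alpha)\|_{\ell^{8/5}L^{4/3}}\,d\alpha.$$
This proves (5.1).

**Step 2: the error equations.** Let $a_k=S(\theta\tau)u^k$ be the input of the $k$th nonlinear step. Define
$$e_k=a_k-u(\sigma_k)+\tfrac\tau2f(v(\sigma_k)),\qquad\rho_k=F_\tau(a_k)-g(\sigma_k).$$
The scheme reads $u^{k+1}=S(\tau)u^k+\tau S(t_{k+1}-\sigma_k)F_\tau(a_k)$. Iterating it and subtracting Duhamel's formula gives
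$$e_n=W_n-\mathcal R(\sigma_n)+\tau\sum_{k<n}S(\sigma_n-\sigma_k)\rho_k,\tag{5.2}$$
$$u^n-u(t_n)-Q_n[u]=-\mathcal R(t_n)+\tau\sum_{k<n}S(t_n-\sigma_k)\rho_k.\tag{5.3}$$

Apply Lemma 5.1 with $z=h+e$. With all functions evaluated at $\sigma_k$, we obtain
$$|\rho|\lesssim\rho^0+|v|^2|e|+|e|^2\min\{|v|+|e|,\tau^{-1/2}\},\tag{5.4}$$
where
$$\rho^0=\tau^2|v|^7+\tau|v|^4|h|+|h|^2(|v|+|h|).$$
Hölder's inequality and $\tau^{1/2}|v|\le CB$ give, for any sequence $z$,
$$\big\||v|^2z\big\|_Y\lesssim\big(\|v\|_{\ell^8L^4}^2+B\|v\|_{\ell^8L^4}\big)\|z\|_{\ell^{8/3}L^4}\lesssim B^2\|z\|_{\ell^{8/3}L^4}.\tag{5.5}$$
By (4.1), both $\tau^2|v|^5$ and $\tau|v|^2|h|$ have $\ell^{8/3}L^4$ norm $O(K^{-1-s}B^3)$. So (5.5) and (4.2) give
$$\|\rho^0\|_Y\lesssim\delta(B^5+BB_h^2)\lesssim\delta B^3.\tag{5.6}$$

**Step 3: the bound for $e$.** Let $\kappa>0$. We have $\|v\|_{\ell^8L^4}\lesssim1$, and a single index contributes $O(\tau^{1/8})$ to this norm. For small $\tau$ we can therefore cut $\{0,\dots,m-1\}$ into consecutive blocks on each of which $\|v\|_{\ell^8L^4}\le\kappa$. The number of blocks is at most some $j_*=j_*(\kappa,B_0)$. Number them $j=0,1,\dots$, and let $n_j$ be the first index of block $j$.

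Put $x_n=\|(e_k)_{k<n}\|_{\ell^{8/3}L^4}$, so that $x_0=0$. Every sequence satisfies
$$\|e\|_{\ell^8L^4}\le\tau^{-1/4}\|e\|_{\ell^{8/3}L^4}.\tag{5.7}$$
Also, (5.4) implies $|\rho|\lesssim\rho^0+|v|^2|e|+|e|^3$. Apply Lemma 2.2(a) to (5.2), and use Proposition 4.2, (5.1), (5.6) and (5.7). For $n$ in block $j$ this gives
$$x_{n+1}\le C\big(\delta B^3+x_{n_j}+\kappa^2x_n+\tau^{-1/2}x_n^3\big),$$
where $C\ge1$ is independent of $\kappa$.

Choose $\kappa$ with $C\kappa^2\le\frac14$. Define $C_0=0$ and $C_{j+1}=2C(1+C_j)$. Since $\delta\lesssim\tau|\log\tau|$, for small $\tau$ we have
$$C\tau^{-1/2}(C_{j_*}\delta B_0^3)^2\le\tfrac14.$$
Induction on $n$ now gives $x_{n+1}\le C_{j+1}\delta B^3$ for $n$ in block $j$. Together with (5.7), this shows
$$\|e\|_{\ell^{8/3}L^4}\lesssim\delta B^3,\qquad\|e\|_{\ell^8L^4}\lesssim B^3.\tag{5.8}$$

**Step 4: the $L^2$ bound.** Consider the last term of (5.4). Use the first entry of the minimum for the $\ell^{8/5}L^{4/3}$ norm and the second entry for the $\ell^2L^2$ norm. The $Y$ norm of this term is then at most
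$$\big(\|v\|_{\ell^8L^4}+\|e\|_{\ell^8L^4}+1\big)\,\|e\|_{\ell^8L^4}\,\|e\|_{\ell^{8/3}L^4}\lesssim\delta B^5.$$
With (5.5), (5.6) and (5.8), we get $\|\rho\|_Y\lesssim\delta(B^5+BB_h^2)$. Apply (5.1) and Lemma 2.2(a) to (5.3). ∎

**Proof of Theorems 1(a) and 2.** Combine Lemma 2.1 with Propositions 4.2 and 5.2. For $d=3$ and $\mu=1$, the bound $B_0$, the constants and $\tau_0$ are all independent of $T\ge1$. Letting $T\to\infty$ gives Theorem 2. ∎

## 6. Proof of Theorem 1(b)

We first reduce the problem to free waves. Let $1\le s\le3$, and suppose that
$$\|u_0\|_{H^s}\lesssim\varepsilon,\qquad\|(1-P_{\le K})u_0\|_{H^s}\lesssim\varepsilon^2.$$
For small $\varepsilon$, Lemma 2.1(c) gives $u\in\mathcal U(T,R)$, $B\lesssim\varepsilon$ and $B_h\lesssim\varepsilon^2$.

The map $Q_m:Z\to L^2$ is a homogeneous cubic polynomial over $\mathbb R$. By Proposition 4.2 and polarization, the associated symmetric trilinear map has norm $O(\delta)$. Lemma 2.1(c) then gives $\|Q_m[u]-Q_m[S(\cdot)u_0]\|_2\lesssim\varepsilon^5\delta$. By Proposition 5.2,
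$$\big\|u^m-u(t_m)-Q_m[S(\cdot)u_0]\big\|_2\le C\varepsilon^5\delta,\tag{6.1}$$
with $C$ independent of $\varepsilon$ and $\tau$.

### Case 1: $s=1$, or $\theta=\frac12$ and $s\le3$

Here $\delta\approx\Lambda\tau^{(s+1)/2}$. We construct a fast wave packet which the scheme partly reflects off a slow wave.

Put $\Omega=(4\pi/\tau)^{1/2}>3K$, and let $\nu$ be the first unit vector of $\mathbb R^d$. Fix a Schwartz function $b\ge0$ on $\mathbb R$ with compact Fourier support and $b\ge1$ on $[-1,1]$. Let $J=\lfloor\frac14\log_2\Omega\rfloor$ if $(d,s)=(3,1)$, and $J=0$ otherwise. Thus $J+1\approx\Lambda$. Define
$$\beta_j(x)=b(x_1)\prod_{i=2}^db(2^jx_i),\qquad\zeta=\frac{\beta_J}{\|\beta_J\|_2},$$
$$\varphi=(J+1)^{-1/2}\sum_{j=0}^J\beta_j,\qquad\varphi^\sharp=\Omega^{-s}e^{i\Omega x_1}\zeta.$$

The Fourier supports of $\varphi$ and $\zeta$ lie in $|\xi|\lesssim\Omega^{1/4}$. For small $\tau$ we therefore have $P_{\le K}\varphi=\varphi$, $P_{\le K}\varphi^\sharp=0$ and $\|\varphi^\sharp\|_{H^s}\lesssim1$. We also have $\|\widehat\varphi\|_1\lesssim\Lambda^{1/2}$ and $\|\varphi\|_{H^s}\lesssim1$. The last bound is clear if $J=0$. If $(d,s)=(3,1)$, it follows from
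$$|\langle\beta_j,\beta_k\rangle_{H^1}|\le\|(1-\Delta)\beta_j\|_\infty\|\beta_k\|_1\lesssim4^{j-k}\qquad(j\le k).$$

Take the two initial values $u_0^\pm=\varepsilon\varphi\pm\varepsilon^2\varphi^\sharp$. Put $V(t)=S(t)\varphi$ and $H(t)=S(t)\varphi^\sharp$. Then
$$Q_m[S(\cdot)u_0^+]-Q_m[S(\cdot)u_0^-]=2\varepsilon^4\mathcal E,\tag{6.2}$$
where
$$\mathcal E=\tau\sum_{k<m}S(t_m-\sigma_k)\big(f'(V)H\big)(\sigma_k)-\int_0^{t_m}S(t_m-t)\big(f'(V)H\big)(t)\,dt.$$

We test $\mathcal E$ against the unit vector $S(t_m)(e^{-i\Omega x_1}\zeta)$. The term $|V|^2H$ drops out, since its frequencies lie near $+\Omega\nu$. With $\zeta_t=S(t)\zeta$, Galilean invariance gives
$$S(t)(e^{\pm i\Omega x_1}\zeta)=e^{\pm i\Omega x_1-i\Omega^2t}\,\zeta_t(x\mp2\Omega t\nu).$$
Hence
$$\|\mathcal E\|_2\ge\Omega^{-s}\Big|\tau\sum_{k<m}e^{2i\Omega^2\sigma_k}y(\sigma_k)-\int_0^{t_m}e^{2i\Omega^2t}y(t)\,dt\Big|,\tag{6.3}$$
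where
$$y(t)=\int V(t,x)^2\,\overline{\zeta_t(x-2\Omega t\nu)\,\zeta_t(x+2\Omega t\nu)}\,dx.$$

Compare $y$ with the nonnegative function
$$y_0(t)=\int\varphi(x)^2\,\zeta(x-2\Omega t\nu)\,\zeta(x+2\Omega t\nu)\,dx.$$
We have $\|V(t)\|_\infty^2\lesssim\Lambda$. The function $\zeta_t$ is a tensor product. Its $x_1$ factor stays bounded in Schwartz space for $t\le T$, and its transverse factor has $L^2$ norm one. Consequently
$$|y(t)|+y_0(t)+\Omega^{-1}|y_0'(t)|\lesssim\Lambda(1+\Omega t)^{-4}.\tag{6.4}$$

The Fourier supports give $\|V(t)-\varphi\|_\infty\lesssim\Lambda^{1/2}\Omega^{1/2}t$ and $\|\zeta_t-\zeta\|_2\lesssim\Omega^{1/2}t$. So $|y-y_0|\lesssim\Lambda\Omega^{1/2}t$. Taking the geometric mean with (6.4),
$$|y(t)-y_0(t)|\lesssim\Lambda\Omega^{-1/4}(1+\Omega t)^{-3/2}.$$
Since $\tau\Omega\le1$, replacing $y$ by $y_0$ changes the sum and the integral in (6.3) by $O(\Lambda\Omega^{-5/4})$. After this replacement the integral is $O(\Lambda\Omega^{-2})$, by (6.4) and one integration by parts.

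The sum does not oscillate, because $e^{2i\Omega^2\sigma_k}=e^{8\pi i\theta}$ for every $k$. Let $\Omega t\le\frac14$, and consider the box $|x_1|\le\frac12$, $|x_i|\le2^{-J}$ for $i\ge2$. On this box $\varphi^2\ge J+1$, and both translates of $\zeta$ are $\gtrsim2^{J(d-1)/2}$. Hence $y_0(t)\gtrsim\Lambda$ for such $t$. Since $y_0\ge0$ and $\tau\Omega\to0$,
$$\tau\sum_{k<m}y_0(\sigma_k)\gtrsim\Lambda\Omega^{-1}.$$

For small $\tau$ we conclude that $\|\mathcal E\|_2\gtrsim\Lambda\Omega^{-s-1}\approx\delta$. By (6.1) and (6.2), one of the two data $u_0^\pm$ has error at least $(c\varepsilon^4-C\varepsilon^5)\delta$. Fixing $\varepsilon$ small proves the claim in this case.

### Case 2: $\theta\ne\frac12$ and $s>1$, or $\theta=\frac12$ and $s>3$

Here $\delta\approx\tau$ or $\delta\approx\tau^2$, respectively. In both situations $\delta$ is comparable to its value for $s=3$, so we use (6.1) with $s=3$.

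Take $u_0=\varepsilon\varphi$ with $0\ne\widehat\varphi\in C_c^\infty$. For small $\varepsilon$ the solution lies in $\mathcal U(T,R)$, since the contraction argument in $X^s$ works for every $s\ge1$.

The function $G(t)=S(-t)f(S(t)\varphi)$ is smooth with values in $L^2$. We have $G(0)\ne0$, and $\|G(t)\|_2=\|S(t)\varphi\|_6^3\to0$ as $t\to\infty$. So neither $G$ nor $G'$ is constant on $[0,\infty)$. Replacing $\varphi$ by $\varphi(\lambda\,\cdot)$ replaces $G(t)$ by $G(\lambda^2t)(\lambda\,\cdot)$. We may therefore assume that $G(T)\ne G(0)$ if $\theta\ne\frac12$, and that $G'(T)\ne G'(0)$ if $\theta=\frac12$.

For small $\tau$, the Euler–Maclaurin formula gives
$$S(-t_m)Q_m[S(\cdot)\varphi]=\begin{cases}(\theta-\frac12)\,\tau\,\big(G(T)-G(0)\big)+O(\tau^2),&\theta\ne\frac12,\\[1mm]-\frac1{24}\tau^2\big(G'(T)-G'(0)\big)+O(\tau^3),&\theta=\frac12.\end{cases}$$
By (6.1), the error is at least $(c\varepsilon^3-C\varepsilon^5)\delta$. Fixing $\varepsilon$ small completes the proof. ∎

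## 7. Two complements

### The other Strang ordering

**Proposition 7.1.** Theorems 1 and 2, with $\delta$ as for $\theta=\frac12$, also hold for the scheme $u^{n+1}=\Phi_{\tau/2}\big(S(\tau)\Phi_{\tau/2}(u^n)\big)$.

*Proof.* Take the nodes $\sigma_k=t_k$, $0\le k\le m$, and put $a_n=\Phi_{-\tau/2}(u^n)$ for $n\ge1$. Then
$$a_n=S(t_n)\Big(u_0+\frac\tau2F_{\tau/2}(u_0)\Big)+\tau\sum_{0<k<n}S(t_n-t_k)F_\tau(a_k),\qquad u^n=a_n+\frac\tau2F_{\tau/2}(a_n).$$
Define $Q_n$ with the trapezoidal rule on $[0,t_n]$. In $W_n$, give the node $0$ the weight $\frac12$, and set $W_0=0$. There are now no incomplete cells, so Proposition 4.2 holds without the term $|\theta-\frac12|\tau$.

Define $e_n$ as before for $n\ge1$, and put $e_0=0$. The Taylor expansion in the proof of Lemma 5.1 shows that
$$F_{\tau/2}(u_0)-g(0)+\tfrac\tau4(|v|^4v)(0)\qquad\text{and}\qquad F_{\tau/2}(a_n)-g(t_n)-\tfrac\tau4(|v|^4v)(t_n)$$
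satisfy the bound (5.4). We use them, with weight $\frac12$, as the end terms of the sequence $\rho$. The term at $t_n$ enters only (5.3), so the sum in (5.2) remains strictly retarded.

The only new terms in (5.2) and (5.3) are $-\frac{\tau^2}8S(t_n)(|v|^4v)(0)$ and, in (5.3), also $\frac{\tau^2}8(|v|^4v)(t_n)$. By (4.1) they have $L^2$ norm $O(\delta B^5)$. The first is a free wave with Fourier support in $|\xi|\le10K$, so Lemma 2.2(b) gives the same bound in $\ell^{8/3}L^4$. Thus Proposition 5.2 holds.

In Section 6, the positive end weights do not affect Case 1. In Case 2, the constant $-\frac1{24}$ becomes $\frac1{12}$. ∎

### The torus

On $(\mathbb R/2\pi\mathbb Z)^d$ a fast wave never leaves the slow one, and the order $s/2$ cannot be improved uniformly in $\tau$. The following example uses the step-size resonances studied by Weideman and Herbst [20].

Let $\theta\in\{0,\frac12,1\}$ and $s\ge1$. For a large integer $\Omega$ put $\tau=4\pi/\Omega^2$, $\eta=\Omega^{-s}$ and $u_0=1+\eta e^{i\Omega x_1}$. These data are bounded in $H^s$. The operator $S(\tau/2)$ is the identity on $2\pi$-periodic functions of $\Omega x_1$, so $u^n=\Phi_{t_n}(u_0)$. The coefficient of $e^{-i\Omega x_1}$ in $u^m$ therefore has modulus $t_m\eta+O(\eta^2)$.

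Write the exact solution as $e^{-i\mu t}(1+w)$. Then $i\partial_tw+\Delta w=\mu(w+\bar w)$, up to quadratic and cubic terms. By Gronwall's lemma, $w=O(\eta)$ in the Wiener algebra on $[0,T]$. Let $c_\pm$ be the coefficient of $e^{\pm i\Omega x_1}$ in $e^{i(\Omega^2+\mu)t}w$. Then $c_-(0)=0$, $c_+'=O(\eta)$, and
$$ic_-'=\mu e^{2i(\Omega^2+\mu)t}\,\overline{c_+}+O(\eta^2).$$
Integration by parts gives $c_-=O(\eta\Omega^{-2}+\eta^2)$. Along these step sizes the error is thus at least $c\eta\approx\tau^{s/2}$.
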